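\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,fullpage,upgreek,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\NRP}{\mathbf{NRP}}
\newcommand{\AP}{\mathbf{AP}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\cl}{\operatorname{cl}_{\uptau^{[d]}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
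\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On alternating products and topological characteristic factors for group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez proved that, for a minimal action of a finitely generated abelian group, the maximal factor of order $d-1$ is a topological characteristic factor of order $d$ up to almost one-to-one extensions. For $\Z$-actions this is due to Glasner, Huang, Shao, Weiss and Ye and to Ye and Yu. These proofs depend on the ergodic structure theorem and on measurable multiple recurrence. We give a short proof that uses no measures and no nilmanifolds, and that reaches the order $d-1$ directly. It consists of two computations in the Stone--\v{C}ech compactification of the acting group. The method also recovers \'Alvarez's theorem on cubes and his algebraic characterization of $\RP^{[d]}$, and it shows that $\AP^{[d]}=\RP^{[d]}$ in every minimal action of a finitely generated abelian group.
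\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let a discrete group $T$ act minimally on a compact Hausdorff space $X$. The higher order regionally proximal relations attach to this action a tower of factors $X_1,X_2,\dots$, where $X_d$ is called the maximal factor of order $d$. The construction goes back to Host, Kra and Maass \cite{HKM}, who treated distal $\Z$-actions and identified $X_d$ as an inverse limit of $d$-step nilsystems. It was carried out for all minimal abelian actions by Shao and Ye \cite{SY}, and for arbitrary groups by Glasner, Gutman and Ye \cite{GGY}.

The factors $X_d$ are defined by means of cubes, but they also govern the arithmetic progressions $(tx,t^2x,\dots,t^dx)$. In ergodic theory, the passage from progressions to cubes is an elementary step that precedes any structure theorem. In topological dynamics it has been deduced from the structure theorems. The purpose of this paper is to make it elementary there too.

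\subsection{Topological characteristic factors}

Following Glasner \cite{G94}, a factor is called characteristic of order $d$ if, for a generic point $x$, the closure of $\{(tx,\dots,t^dx):t\in T\}$ is a full preimage of a set in the factor (Definition~\ref{def:tcf}). We give a new proof of the following theorem of \'Alvarez \cite[Section 5.3]{A1}.

\begin{maintheorem}
Suppose that a finitely generated abelian group $T$ acts minimally on a compact metric space $X$. For $d\geq 2$, the map $\pi$ onto the maximal factor of order $d-1$ fits into a commutative diagram of minimal metric systems
\[
\begin{tikzcd}
X \arrow[d,"\pi"'] & X' \arrow[l,"\theta'"'] \arrow[d,"\pi'"]\\
X_{d-1} & X_{d-1}' \arrow[l,"\theta"]
\end{tikzcd}
\]
in which $\theta$ and $\theta'$ are almost one-to-one and $X_{d-1}'$ is a topological characteristic factor of order $d$ of $X'$.
\end{maintheorem}

For $T=\Z$, Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} proved this with the factor $X_\infty$ of infinite order in place of $X_{d-1}$. They used a description of the regionally proximal relations by sets of multiple recurrence. Ye and Yu \cite{YY} descended from $X_\infty$ to $X_{d-1}$ by a further ergodic argument. The proof in \cite{A1} has the same two stages. Its inputs include the Host--Kra structure theorem \cite{HK} in a version for finitely generated groups, the topological structure theorem, the decomposition of multiple correlations into a nilsequence and a null sequence, and the IP Szemer\'edi theorem \cite{FK85}. A later variant \cite[Section 3]{A2}, for a transitive transformation inside a minimal $\Z^k$-action, shortens the first stage. It still relies on \cite{FK85} and concerns only $X_\infty$.

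Our proof uses none of these inputs and does not pass through $X_\infty$. Apart from textbook properties of $\beta T$, it quotes two facts, both of which serve to set up the diagram: the description of $X_{d-1}$ as a quotient (Theorem~\ref{thm:NRP}(1)), and the classical construction that makes a factor map open (Theorem~\ref{thm:AG}).

\subsection{An approach through algebraic properties}

Fix a minimal idempotent $u\in\beta T$ and let $G$ be the group $u(\beta T)u$. Let $L_d$ consist of those $h\in G$ for which $(h,u,\dots,u)$ is a limit of $d$-dimensional cubes of $T$. Two points in a fiber of $X\to X_{d-1}$ satisfy $y=vhx$, with $h\in L_d$ and $v$ an idempotent (Proposition~\ref{prop:NRP}). We show that $h$ and $v$ can each be placed in any one coordinate of a limit of progressions $(s,st,\dots,st^d)$, with the other coordinates independent of $h$ and $v$ (Propositions~\ref{prop:group} and~\ref{prop:idem}). This gives one limit of progressions in $X$ in which a chosen coordinate moves freely in its fiber. Minimality and openness spread this property to all of them.

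Several ingredients are borrowed. The idea of using all the subgroups of progressions that fix one coordinate comes from \cite{GHSWY}, and we follow \cite{A1} in changing one coordinate at a time and passing to limits by openness. Cubes over $G$ were studied by \'Alvarez and Donoso \cite{AD}. Our alternating product is the Gray code product of nilspace theory \cite{ACS,C}, and its first use below is an algebraic form of the face-by-face lifting arguments of \cite{SY,CDM}. Parametrizing a progression so that each term omits one variable is familiar from the generalized von Neumann inequality (see \cite{GT}). The semigroup of limits of progressions, and the choice of an idempotent below a given one, are standard in topological Ramsey theory \cite{BFHK,FK89,G94}. The step that replaces the ergodic theory is to take the alternating product of a cube whose vertices are limits of progressions.

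\subsection{Applications}

The same lemmas give short proofs of two other theorems of \cite{A1}: the analogue of the Main Theorem for cubes and arbitrary groups (Theorem~\ref{thm:cubes}), and the characterization of $\RP^{[d]}$ by the $\uptau^{[d]}$-topology (Theorem~\ref{thm:tau}). The results of \cite{A1} on correlation sequences and recurrence sets are bypassed, and we do not reprove them. We also obtain the following statement about the relation $\AP^{[d]}$ of \cite{GHSY}.

\begin{theorem*}
For every minimal action of a finitely generated abelian group and every $d\geq1$, one has $\AP^{[d]}(X)=\RP^{[d]}(X)$.
\end{theorem*}

This equality was known for $\Z$-systems that are open extensions of their maximal distal factor \cite{GHSWY}, and for pairs that are minimal points of $X\times X$ \cite[Section 5.4]{A1}. We do not know of an earlier proof in general.

\section{Background}

\subsection{Dynamical systems}

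By a \emph{system} $(X,T)$ we mean an action of a discrete group $T$, with identity $e$, by homeomorphisms of a compact Hausdorff space $X$. It is \emph{minimal} when all orbits are dense, and a point is \emph{minimal} when its orbit closure is. A \emph{factor map} is a continuous equivariant surjection $\pi\colon X\to Y$, and we put $R_\pi=\{(y,x):\pi(y)=\pi(x)\}$. A factor map of metric systems is \emph{almost one-to-one} when $\pi^{-1}(\pi(x))=\{x\}$ on a dense $G_\delta$ set.

Let $I$ be a finite set. Products and actions of $I$-tuples are taken coordinatewise. We write $x^I$ for the constant tuple with value $x$, or $x^{(n)}$ if it has $n$ entries. The tuple obtained from $\bz$ by replacing its $j$-th entry with $y$ is denoted by $\bz[j\colon y]$. If $\Gamma$ is a subgroup of $T^I$ containing the constant tuples, we set
\[
\Gamma(X)=\overline{\{\gamma x^I:\gamma\in\Gamma,\ x\in X\}}\subseteq X^I.
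\]

\subsection{Cubes and arithmetic progressions}

Tuples in $X^{[d]}$ are indexed by the subsets $\epsilon$ of $\{1,\dots,d\}$, and tuples in $X_*^{[d]}$ by the nonempty subsets. The constant tuples are written $x^{[d]}$ and $x_*^{[d]}$. The sets $\{\epsilon:i\in\epsilon\}$ are the \emph{upper facets}; together with their complements they form the \emph{facets}. For a facet $\alpha$, let $t^{(\alpha)}$ equal $t$ on $\alpha$ and $e$ elsewhere. These tuples, for $t\in T$, generate the \emph{Host--Kra group} $\HK^{[d]}$. Those with $\alpha$ an upper facet generate the \emph{face group} $\cF^{[d]}=\{e\}\times\cF_*^{[d]}$. Every element of $\HK^{[d]}$ is an element of $\cF^{[d]}$ times a constant tuple, so the space of dynamical cubes is
\[
\bQ^{[d]}(X)=\HK^{[d]}(X)=\overline{\{(x,fx_*^{[d]}):x\in X,\ f\in\cF_*^{[d]}\}}.
\]

Suppose that $T$ is abelian. Then $\HK^{[d]}$ consists of the tuples $(s\prod_{i\in\epsilon}t_i)_\epsilon$ with $s,t_i\in T$. The progressions also form a group
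\[
\cP_d=\{(s,st,\dots,st^d):s,t\in T\},
\]
whose coordinates we number $0,\dots,d$. We put $\tau_d=\{(t,t^2,\dots,t^d):t\in T\}$ and
\[
N_{d+1}(X)=\cP_d(X)=\overline{\{(x,fx^{(d)}):x\in X,\ f\in\tau_d\}}.
\]

\subsection{Higher order regionally proximal relations}

For $d\geq1$, set
\[
\NRP^{[d]}(X)=\{(y,x):(y,x_*^{[d+1]})\in\bQ^{[d+1]}(X)\}.
\]
A system has \emph{order $d$} when this relation is the diagonal. A pair $(x,y)$ belongs to $\RP^{[d]}(X)$ when there are nets $x_\lambda\to x$, $y_\lambda\to y$ and $f_\lambda\in\cF_*^{[d]}$ for which $f_\lambda(x_\lambda)_*^{[d]}$ and $f_\lambda(y_\lambda)_*^{[d]}$ have a common limit. For abelian $T$, the same definition with $\tau_d$ acting on $X^d$ in place of $\cF_*^{[d]}$ gives $\AP^{[d]}(X)$.

\begin{theorem}[\cite{SY,GGY}]\label{thm:NRP}
The following hold for a minimal system $(X,T)$ and $d\geq1$.
\begin{enumerate}[label=(\arabic*)]
\item $\NRP^{[d]}(X)$ is a closed invariant equivalence relation, and $X_d=X/\NRP^{[d]}(X)$ is the maximal factor of order $d$.
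\item If $T$ is abelian, then $\RP^{[d]}(X)=\NRP^{[d]}(X)$, and every pair $(x,y)$ in this relation satisfies $(x,y_*^{[d+1]})\in\overline{\cF^{[d+1]}x^{[d+1]}}$.
\end{enumerate}
\end{theorem}

Part (2) is needed only for the applications in Section~\ref{sec:app}.

\subsection{The universal system}

The facts in the next two paragraphs can be found in \cite{dV,HS}. The Stone--\v{C}ech compactification $\beta T$ is a semigroup in which $p\mapsto pq$ and $p\mapsto tp$ are continuous for $q\in\beta T$ and $t\in T$. It acts on every system, the maps $p\mapsto px$ are continuous, and factor maps commute with this action. A homomorphism $T\to S$ of discrete groups extends to a continuous homomorphism $\beta T\to\beta S$. If $T$ is abelian, its elements are central in $\beta T$. By the Ellis--Numakura lemma, each nonempty closed subsemigroup of $(\beta T)^I$ contains an idempotent.

Fix a minimal left ideal $M$ of $\beta T$; it is a minimal system. Let $J(M)$ be its set of idempotents and fix $u\in J(M)$. Then $pv=p$ for $p\in M$ and $v\in J(M)$, and $G=uM=u(\beta T)u$ is a group with identity $u$. Every minimal point is fixed by some $v\in J(M)$, and $Mx=X$ for every point $x$ of a minimal system $X$.

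We write $\bu=u^I$, and $\overline\Gamma$ for the closure in $(\beta T)^I$ of a subgroup $\Gamma$ of $T^I$. The two continuity properties give first $\Gamma\overline\Gamma\subseteq\overline\Gamma$ and then $\overline\Gamma\,\overline\Gamma\subseteq\overline\Gamma$, so $\overline\Gamma$ is a semigroup. The next lemma is well known (compare \cite{G94}).

\begin{lemma}\label{lem:basic}
Let $\Gamma$ be a subgroup of $T^I$ containing the constant tuples.
\begin{enumerate}[label=(\arabic*)]
\item The set $G_\Gamma=\overline\Gamma\cap G^I=\bu\overline\Gamma\bu$ is a subgroup of $G^I$.
\item If $(X,T)$ is minimal, then $\Gamma(X)=\overline\Gamma x^I$ for every $x\in X$, and $(\Gamma(X),\Gamma)$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All constant tuples of $(\beta T)^I$ lie in $\overline\Gamma$. So the two descriptions of $G_\Gamma$ agree, and $G_\Gamma$ is a semigroup containing $\bu$. For $\bg\in G_\Gamma$, the closed semigroup $\overline\Gamma\bg\subseteq M^I$ contains an idempotent $\bp\bg$, with $\bp\in\overline\Gamma$. Then $(\bu\bp\bu)\bg=\bu(\bp\bg)=\bu$, so $\bg^{-1}=\bu\bp\bu\in G_\Gamma$.

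(2) The orbit closure $\overline\Gamma x^I$ contains the diagonal of $X^I$, so it equals $\Gamma(X)$. Take $x\in uX$. For any $\bp\in\overline\Gamma$, the element $(\bu\bp\bu)^{-1}$ of $\overline\Gamma$ sends $\bp x^I$ back to $x^I$. Hence all orbits are dense.
\end{proof}

\subsection{The AG diagram}

\begin{theorem}[see {\cite[Chapter VI]{dV}}]\label{thm:AG}
For each factor map $\pi\colon X\to Y$ of minimal metric systems there are minimal metric systems $X'$, $Y'$, almost one-to-one factor maps $\theta'\colon X'\to X$, $\theta\colon Y'\to Y$, and an open factor map $\pi'\colon X'\to Y'$ with $\pi\theta'=\theta\pi'$.
\end{theorem}

\section{Alternating products and $\NRP^{[d]}$}

In this section the group $T$ is arbitrary and $d\geq2$.

\subsection{Alternating products}

Let $K$ be a group with identity $1$. For $\bg\in K^{[d]}$ and $1\leq i\leq d$, define
\[
(\rho_i\bg)_\epsilon=g_{\epsilon\cup\{i\}},\qquad D_i\bg=\bg\,(\rho_i\bg)^{-1},\qquad D=D_d\circ\dots\circ D_1.
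\]
The \emph{alternating product} of $\bg$ is $\partial\bg=(D\bg)_\emptyset\in K$. For $d=2$ it is $g_\emptyset\, g_{\{1\}}^{-1}\,g_{\{1,2\}}\,g_{\{2\}}^{-1}$.

\begin{lemma}\label{lem:alt}
Let $\bg\in K^{[d]}$.
\begin{enumerate}[label=(\arabic*)]
\item $D\bg=(\partial\bg,1_*^{[d]})$.
\item If $\rho_i\bg=\bg$ for some $i$, then $\partial\bg=1$.
\item If $B$ is a subgroup of $K$ and $g_\epsilon\in B$ for all $\epsilon\neq\emptyset$, then $\partial\bg\in g_\emptyset B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\rho_i$ are commuting idempotent endomorphisms of $K^{[d]}$. Hence $\rho_i$ commutes with every $D_k$, and $D_i\rho_i$ is constantly $1^{[d]}$. As every $D_k$ fixes $1^{[d]}$, we get
\[
\rho_iD\bg=D\rho_i\bg=1^{[d]}\qquad(1\leq i\leq d).
\]
This gives (1) and (2). In (3), each successive $D_i$ multiplies the tuple on the right by an element of $B^{[d]}$.
\end{proof}

\subsection{An algebraic description of $\NRP^{[d]}$}

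Put
\[
L_d=\bigl\{h\in G:(h,u_*^{[d]})\in\overline{\HK^{[d]}}\bigr\}.
\]

\begin{proposition}\label{prop:NRP}
In a minimal system $(X,T)$, one has $(y,x)\in\NRP^{[d-1]}(X)$ if and only if $uy=hx$ for some $h\in L_d$.
\end{proposition}

\begin{proof}
Write $\Gamma=\HK^{[d]}$ and suppose that $(y,x_*^{[d]})\in\Gamma(X)$. By Lemma~\ref{lem:basic}, this point equals $\bp(ux)^{[d]}$ for some $\bp\in\overline\Gamma$. Let $\bg=\bu\bp\bu\in G_\Gamma$. Then $g_\emptyset x=uy$, and the other entries of $\bg$ lie in the stabilizer $B=\{g\in G:gx=ux\}$ of $ux$.

Each $\rho_i$ sends a generator $t^{(\alpha)}$ of $\Gamma$ to itself or to a constant tuple. So $\rho_i$ preserves $\Gamma$ and, by continuity, $\overline\Gamma$. It therefore preserves the group $G_\Gamma$, and $D\bg\in G_\Gamma$. By Lemma~\ref{lem:alt}(1) and (3), $h=\partial\bg$ lies in $L_d\cap g_\emptyset B$. Thus $hx=g_\emptyset x=uy$.

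Conversely, let $uy=hx$ with $h\in L_d$. Choose $v,w\in J(M)$ with $vy=y$ and $wx=x$. The product of the $w^{(\alpha)}$ over the upper facets $\alpha$ is $(e,w_*^{[d]})\in\overline\Gamma$. Hence $\Gamma(X)$ contains
\[
(e,w_*^{[d]})\,v^{[d]}\,(h,u_*^{[d]})\,x^{[d]}=(vuy,(wx)_*^{[d]})=(y,x_*^{[d]}).\qedhere
\]
\end{proof}

\section{Arithmetic progressions and the universal system}

In this section $T$ is a finitely generated abelian group, so that $T_n=\{t^n:t\in T\}$ has finite index for every $n\neq0$. We prove the two propositions on which the Main Theorem rests.

\subsection{From cubes to progressions}

\begin{proposition}\label{prop:group}
Let $d\geq2$, $h\in L_d$ and $0\leq j\leq d$. Then $\bu[j\colon h]\in\overline{\cP_d}$.
\end{proposition}

\begin{proof}
Label the $d$ directions of the cube by the set $C=\{0,\dots,d\}\setminus\{j\}$. Since $h\in L_d$, there are nets $s_\lambda$ and $t_{\lambda,i}$, $i\in C$, in $T$ such that
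\begin{equation}\label{eq:cube}
s_\lambda\to h,\qquad s_\lambda\prod_{i\in\epsilon}t_{\lambda,i}\to u\quad\text{for }\emptyset\neq\epsilon\subseteq C.
\end{equation}
The continuous homomorphism from $\beta T$ to the finite group $T/T_{d!}$ sends the idempotent $u$ to the identity. So a net in $T$ converging to $u$ is eventually in $T_{d!}$. Apply this to $\epsilon=C$ and to $\epsilon=C\setminus\{i\}$, which is nonempty because $d\geq2$. We find that eventually every $t_{\lambda,i}$ lies in $T_{d!}$. As $j-i$ divides $d!$, we may write $t_{\lambda,i}=r_{\lambda,i}^{\,j-i}$ with $r_{\lambda,i}\in T$.

To each vertex $\epsilon\subseteq C$ attach the progression
\[
\ba_{\lambda,\epsilon}=\Bigl(s_\lambda\prod_{i\in\epsilon}r_{\lambda,i}^{\,k-i}\Bigr)_{0\leq k\leq d}\in\cP_d.
\]
Along a subnet, $\ba_{\lambda,\epsilon}$ converges to some $\bp_\epsilon\in\overline{\cP_d}$ for every $\epsilon$. The elements $\bu\bp_\epsilon\bu$ form a cube in the group $G_{\cP_d}$, so their alternating product lies in $G_{\cP_d}$. We compute it one coordinate at a time.

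If $k\neq j$, the $k$-th coordinate of $\ba_{\lambda,\epsilon}$ does not depend on whether $k\in\epsilon$, because $r_{\lambda,k}$ occurs in it with exponent zero. By Lemma~\ref{lem:alt}(2), the $k$-th coordinate of the alternating product is $u$. In coordinate $j$ the cube is $(h,u_*^{[d]})$ by \eqref{eq:cube}, and its alternating product is $h$ by Lemma~\ref{lem:alt}(3) with $B=\{u\}$.
\end{proof}

\subsection{Idempotents}

For $n\in\Z$, let $\phi_n\colon\beta T\to\beta T$ be the continuous homomorphism extending $t\mapsto t^n$. Put $u_n=\phi_n(u)$. Each $u_n$ is an idempotent, and $u_0=e$.

\begin{proposition}\label{prop:idem}
Let $(n_k)_{k\in I}$ be integers, and let $\Gamma$ be a subgroup of $T^I$ containing $(t^{n_k})_{k\in I}$ for all $t\in T$. If $\bv\in\overline\Gamma$ is an idempotent, then $\overline\Gamma$ contains the tuple whose $k$-th entry is $v_k$ when $n_k=0$, and $u_{n_k}$ when $n_k\neq0$.
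\end{proposition}

\begin{proof}
Let $n\neq0$ and choose a finite set $F\subseteq T$ with $T=FT_n$. Taking closures gives $\beta T=F\phi_n(\beta T)$. Since $F$ is central, $u_n(\beta T)u_n=F\phi_n(G)\subseteq T\phi_n(G)$. The last set is a group, being a homomorphic image of $T\times G$. Hence $u_n$ is the only idempotent in $u_n(\beta T)u_n$.

By continuity, the idempotent $\bw=(u_{n_k})_{k\in I}$ lies in $\overline\Gamma$. The set
\[
\{\bp\in\overline\Gamma\bw: p_k=v_k\text{ whenever }n_k=0\}
\]
is a closed semigroup containing $\bv\bw$, so it contains an idempotent $\bq$. Since $\bq\bw=\bq$, the element $\bw\bq=\bw\bq\bw$ of $\overline\Gamma$ is an idempotent too. If $n_k=0$, its $k$-th entry is $v_k$. Otherwise that entry is an idempotent in $u_{n_k}(\beta T)u_{n_k}$, and so it equals $u_{n_k}$.
\end{proof}

\section{Topological characteristic factors}

\subsection{Basic definitions and properties}

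The group $T$ is arbitrary in this subsection. Given a factor map $\pi\colon X\to Y$, we call a subset of $X^I$ \emph{saturated} if it is a union of fibers of the product map $X^I\to Y^I$.

\begin{definition}\label{def:tcf}
A factor $Y$ of a metric system $X$ is a \emph{topological characteristic factor of order $d$} when $\overline{\tau_dx^{(d)}}$ is saturated for all $x$ in a dense $G_\delta$ subset of $X$. It is one \emph{along cubes of order $d$} when the same holds for $\overline{\cF_*^{[d]}x_*^{[d]}}$.
\end{definition}

We need three soft lemmas. The first reduces saturation to a statement about one point for each coordinate.

\begin{lemma}\label{lem:spread}
Let $\pi\colon X\to Y$ be an open factor map of minimal systems, and let $\Gamma$ be a subgroup of $T^I$ containing the constant tuples. If the set
\[
Z_j=\{\bz\in\Gamma(X):\bz[j\colon y]\in\Gamma(X)\text{ whenever }\pi(y)=\pi(z_j)\}
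\]
is nonempty for every $j\in I$, then $\Gamma(X)$ is saturated.
\end{lemma}

\begin{proof}
The set $Z_j$ is $\Gamma$-invariant. To see that it is closed, let $\bz_\lambda\to\bz$ with $\bz_\lambda\in Z_j$, and let $\pi(y)=\pi(z_j)$. For each open $V\ni y$, the open set $\pi(V)$ eventually contains $\pi(z_{\lambda,j})$, and then $\bz_\lambda[j\colon y_\lambda]\in\Gamma(X)$ for some $y_\lambda\in V$. Thus $\bz[j\colon y]$ lies in the closed set $\Gamma(X)$.

By Lemma~\ref{lem:basic}(2), $Z_j=\Gamma(X)$ for all $j$. Changing the coordinates one after another gives the conclusion.
\end{proof}

The second is a standard Baire argument (compare \cite{GGY,WXY}).

\begin{lemma}\label{lem:slice}
Let $X\to Y$ be a factor map of metric systems and let $F\subseteq T^I$. If
\[
Z=\overline{\{(x,fx^I):x\in X,\ f\in F\}}
\]
is saturated, then so is $\overline{Fx^I}$ for all $x$ in a dense $G_\delta$ subset of $X$.
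\end{lemma}

\begin{proof}
For $U$ in a countable base of $X^I$, the set $O_U=\{x:Fx^I\cap U\neq\emptyset\}$ is open. Removing the boundaries of these sets from $X$ leaves a dense $G_\delta$ set $X_0$. Let $x\in X_0$ and $(x,\bz)\in Z$. For each basic $U\ni\bz$ we have $x\in\overline{O_U}$, and hence $x\in O_U$. So $\overline{Fx^I}$ equals the slice $\{\bz:(x,\bz)\in Z\}$, which is saturated.
\end{proof}

The third locates the fibers of the open map in the AG diagram.

\begin{lemma}\label{lem:AG}
Let $(X,T)$ be a minimal metric system, let $d\geq2$, and apply Theorem~\ref{thm:AG} to $\pi\colon X\to X_{d-1}$. Then $R_{\pi'}\subseteq\NRP^{[d-1]}(X')$.
\end{lemma}

\begin{proof}
If $(y,x)\in R_{\pi'}$, then $(\theta'(y),\theta'(x))\in R_\pi=\NRP^{[d-1]}(X)$. Proposition~\ref{prop:NRP} gives $h\in L_d$ with $\theta'(uy)=\theta'(hx)$. Choose $p\in M$ such that $puy$ is alone in its $\theta'$-fiber. Then $puy=phx$, and applying $(up)^{-1}\in G$ gives $uy=hx$. Now use Proposition~\ref{prop:NRP} in $X'$.
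\end{proof}

\subsection{Topological characteristic factors along cubes}

For cubes, nothing more is required.

\begin{theorem}\label{thm:cubes}
Let $T$ be any group, $(X,T)$ a minimal metric system and $d\geq2$. In the AG diagram of $X\to X_{d-1}$, the set $\bQ^{[d]}(X')$ is saturated for $\pi'\colon X'\to X_{d-1}'$, and $X_{d-1}'$ is a topological characteristic factor of $X'$ along cubes of order $d$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:spread} for $\pi'$ and $\Gamma=\HK^{[d]}$. By Lemma~\ref{lem:AG}, every constant tuple lies in $Z_\emptyset$. The reflections of the cube preserve $\Gamma$ and act transitively on the vertices, so constant tuples lie in every $Z_\epsilon$. Hence $\bQ^{[d]}(X')$ is saturated, and Lemma~\ref{lem:slice} applies with $F=\cF_*^{[d]}$.
\end{proof}

\subsection{Topological characteristic factors along arithmetic progressions}

\begin{theorem}\label{thm:open}
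Let $T$ be a finitely generated abelian group and $d\geq2$. If $\pi\colon X\to Y$ is an open factor map of minimal systems with $R_\pi\subseteq\NRP^{[d-1]}(X)$, then $N_{d+1}(X)$ is saturated.
\end{theorem}

\begin{proof}
Fix $0\leq j\leq d$ and $x\in uX$. Since $(t^{k-j})_{0\leq k\leq d}\in\cP_d$ for all $t\in T$, the tuple $\bw=(u_{k-j})_{0\leq k\leq d}$ lies in $\overline{\cP_d}$. So $\bz=\bw x^{(d+1)}$ lies in $N_{d+1}(X)$, and $z_j=x$.

Let $\pi(y)=\pi(x)$. Proposition~\ref{prop:NRP} gives $h\in L_d$ with $uy=hx$. Choose $v\in J(M)$ with $vy=y$, so that $vhx=y$. By Proposition~\ref{prop:group}, $\bu[j\colon h]\in\overline{\cP_d}$. By Proposition~\ref{prop:idem} with $n_k=k-j$ and $\bv=v^{(d+1)}$, also $\bw[j\colon v]\in\overline{\cP_d}$. Therefore
\[
\bz[j\colon y]=\bw[j\colon v]\;\bu[j\colon h]\;x^{(d+1)}\in N_{d+1}(X).
\]
Thus $\bz\in Z_j$, and Lemma~\ref{lem:spread} applies.
\end{proof}

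\begin{proof}[Proof of the Main Theorem]
Take the diagram given by Theorem~\ref{thm:AG}. By Lemma~\ref{lem:AG} and Theorem~\ref{thm:open}, $N_{d+1}(X')$ is saturated for $\pi'$. Lemma~\ref{lem:slice} with $F=\tau_d$ finishes the proof.
\end{proof}

\begin{remark}
Finite generation was used only to know that $T_{d!}$, and with it $T_n$ for $0<|n|\leq d$, has finite index. So the Main Theorem holds for every abelian group with $T/T_{d!}$ finite. Examples are $\mathbb{Q}^m$, $\mathbb{R}^m$ and vector spaces over $\mathbb{F}_p$ with $p>d$.
\end{remark}

\subsection{Applications}\label{sec:app}

We begin with $\AP^{[d]}$. The second assertion below is from \cite{A1}, and the first removes from it the assumption that the pair is minimal.

\begin{theorem}\label{thm:AP}
Let $T$ be a finitely generated abelian group, $(X,T)$ a minimal system and $d\geq1$. Then $\AP^{[d]}(X)=\RP^{[d]}(X)$. A minimal point $(y,x)$ of $X\times X$ belongs to this relation if and only if $\{x,y\}^{d+2}\subseteq N_{d+2}(X)$.
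\end{theorem}

\begin{proof}
We have $\AP^{[d]}(X)\subseteq\RP^{[d]}(X)$ because $(t^{|\epsilon|})_{\epsilon\neq\emptyset}\in\cF_*^{[d]}$. Conversely, let $(y,x)\in\RP^{[d]}(X)$. By Theorem~\ref{thm:NRP}(2) and Proposition~\ref{prop:NRP}, $uy=hx$ for some $h\in L_{d+1}$. Choose $v,w\in J(M)$ with $vy=y$ and $wx=x$. Consider the group
\[
\Gamma=\{(s,st,\dots,st^d;\ s',s't,\dots,s't^d):s,s',t\in T\}.
\]
The map $(p_0,\dots,p_{d+1})\mapsto(p_0,\dots,p_d;\,p_1,\dots,p_{d+1})$ sends $\cP_{d+1}$ into $\Gamma$. So Proposition~\ref{prop:group} gives $(h,u,\dots,u;\,u,\dots,u)\in\overline\Gamma$. Proposition~\ref{prop:idem}, applied to the exponents $(0,\dots,d;\,0,\dots,d)$ and the idempotent $(v,\dots,v;\,w,\dots,w)$, gives $(v,u_1,\dots,u_d;\,w,u_1,\dots,u_d)\in\overline\Gamma$. Applying these two elements in turn to $x^{(2d+2)}$, we get
\[
(y,\ba;\,x,\ba)\in\Gamma(X),\qquad\text{where }\ba=(u_1ux,\dots,u_dux).
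\]
Hence $(y,x)\in\AP^{[d]}(X)$.

If this pair is a minimal point, we may take $v=w$. Products of the tuples in Proposition~\ref{prop:group} give $\{u,h\}^{d+2}\subseteq\overline{\cP_{d+1}}$. Applying these elements to $x^{(d+2)}$, followed by $v^{(d+2)}$, gives $\{x,y\}^{d+2}\subseteq N_{d+2}(X)$. Conversely, if $(y,x,\dots,x)\in N_{d+2}(X)$, the map above yields $(y,x^{(d)};\,x,x^{(d)})\in\Gamma(X)$, so $(y,x)\in\AP^{[d]}(X)$.
\end{proof}

We end by matching Proposition~\ref{prop:NRP} with the algebraic characterization in \cite[Section 3]{A1}, whose definitions we recall. Let $T$ be abelian, let $d\geq1$, and abbreviate $g_*^{[d]}$ to $g_*$. Let $\omega$ be a minimal idempotent of $\beta\cF_*^{[d]}$ that acts as $u$ in each coordinate; it is denoted by $u_*^{[d]}$ in \cite{A1}. Write $p\circ Z$ for the action of $\beta\cF_*^{[d]}$ on closed subsets of $M_*^{[d]}$. Thus $p\circ Z$ is the set of limits of nets $f_\lambda\bz_\lambda$ with $f_\lambda\to p$ and $\bz_\lambda\in Z$, and it contains $pZ$. The closure operator of the \emph{$\uptau^{[d]}$-topology} on $G$ is
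\[
\cl(A)=\{g\in G:g_*\in\omega(\omega\circ Z_A)\},\qquad Z_A=\overline{\{a_*:a\in A\}}.
\]
The set $H_{\uptau^{[d]}}(G)$ is the intersection of the $\uptau^{[d]}$-closures of the $\uptau^{[d]}$-open neighborhoods of $u$.

\begin{theorem}\label{thm:tau}
If $T$ is abelian and $d\geq1$, then $H_{\uptau^{[d]}}(G)=L_{d+1}$. Consequently, in every minimal system,
\[
\RP^{[d]}(X)=\{(x,vhx):x\in X,\ h\in H_{\uptau^{[d]}}(G),\ v\in J(M)\}.
\]
\end{theorem}

\begin{proof}
We first check a description of the closure, which is the Furstenberg-type description of \cite{A1} in the language of nets:
\begin{enumerate}[label=$(\ast)$]
\item an element $g\in G$ lies in $\cl(A)$ if and only if $f_\lambda(a_\lambda)_*$ and $f_\lambda g_*$ have a common limit for some nets $a_\lambda\in A$ and $f_\lambda\in\cF_*^{[d]}$.
\end{enumerate}
Since $\omega g_*=g_*$ and $\omega(\omega\circ Z_A)\subseteq\omega\circ Z_A$, the condition $g\in\cl(A)$ means $g_*\in\omega\circ Z_A$. This provides nets as in $(\ast)$, with $f_\lambda\to\omega$. Conversely, given such nets, we may assume that $f_\lambda\to p$. As $Z_A\subseteq\omega\circ Z_A$, we get $p\omega g_*=pg_*\in p\omega\circ Z_A$. Minimality of $\omega$ gives $q$ with $qp\omega=\omega$, and so $g_*\in\omega\circ Z_A$.

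By Proposition~\ref{prop:NRP} and Theorem~\ref{thm:NRP}, $L_{d+1}=\{h\in G:(u,h)\in\RP^{[d]}(M)\}$. For $h$ in this set, Theorem~\ref{thm:NRP}(2) gives nets $f_\lambda\in\cF_*^{[d]}$ and $t_\lambda\in T$ such that $a_\lambda=t_\lambda u\in G$ satisfies
\[
a_\lambda\to h,\qquad f_\lambda u_*\to h_*,\qquad f_\lambda(a_\lambda)_*\to h_*.
\]
Let $V$ be a $\uptau^{[d]}$-open neighborhood of $u$. Eventually $a_\lambda\in V$, since otherwise $(\ast)$ would put $u$ in the closed set $G\setminus V$. Then $(\ast)$, with the identity in place of $f_\lambda$, gives $h\in\cl(V)$. Hence $h\in H_{\uptau^{[d]}}(G)$.

Now let $h\in H_{\uptau^{[d]}}(G)$. Some net in $G$ converges to both $u$ and $h$ in the $\uptau^{[d]}$-topology, and we may assume that it converges to some $r$ in the usual topology of $M$. For each closed neighborhood $O$ of $r$ in $M$, both $u$ and $h$ lie in $\cl(O\cap G)$. By $(\ast)$ and compactness, each of them is $\RP^{[d]}$-related to a point of $O$. Since $\RP^{[d]}(M)$ is a closed equivalence relation, it contains $(u,r)$ and $(h,r)$, and hence $(u,h)$. So $h\in L_{d+1}$.

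The formula for $\RP^{[d]}(X)$ follows from Proposition~\ref{prop:NRP} and Theorem~\ref{thm:NRP}, because $uy=hx$ holds exactly when $y=vhx$ for some $v\in J(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} A. \'Alvarez, \emph{On higher order regionally proximal relations and topological characteristic factors for group actions}, arXiv:2605.02304.

\bibitem{A2} A. \'Alvarez, \emph{A saturation theorem for distinct-degree polynomials and an application to joint transitivity}, arXiv:2608.26570.

\bibitem{AD} A. \'Alvarez and S. Donoso, \emph{Cube structures of the universal minimal system, nilsystems and applications}, arXiv:2502.17667.

\bibitem{ACS} O. Antol\'{\i}n Camarena and B. Szegedy, \emph{Nilspaces, nilmanifolds and their morphisms}, arXiv:1009.3825.

\bibitem{BFHK} V. Bergelson, H. Furstenberg, N. Hindman and Y. Katznelson, \emph{An algebraic proof of van der Waerden's theorem}, Enseign. Math. \textbf{35} (1989), 209--215.

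\bibitem{CDM} C. Cabezas, S. Donoso and A. Maass, \emph{Directional dynamical cubes for minimal $\Z^d$-systems}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1809.09509.

\bibitem{C} P. Candela, \emph{Notes on nilspaces: algebraic aspects}, Discrete Anal. (2017), Paper No. 15.

\bibitem{FK85} H. Furstenberg and Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory}, J. Analyse Math. \textbf{45} (1985), 117--168.

\bibitem{FK89} H. Furstenberg and Y. Katznelson, \emph{Idempotents in compact semigroups and Ramsey theory}, Israel J. Math. \textbf{68} (1989), 257--270.

\bibitem{G94} E. Glasner, \emph{Topological ergodic decompositions and applications to products of powers of a minimal transformation}, J. Anal. Math. \textbf{64} (1994), 241--262.

\bibitem{GGY} E. Glasner, Y. Gutman and X. Ye, \emph{Higher order regionally proximal equivalence relations for general minimal group actions}, Adv. Math. \textbf{333} (2018), 1004--1041.

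\bibitem{GHSWY} E. Glasner, W. Huang, S. Shao, B. Weiss and X. Ye, \emph{Topological characteristic factors and nilsystems}, J. Eur. Math. Soc. \textbf{27} (2025); arXiv:2006.12385.

\bibitem{GHSY} E. Glasner, W. Huang, S. Shao and X. Ye, \emph{Regionally proximal relation of order $d$ along arithmetic progressions and nilsystems}, Sci. China Math. \textbf{63} (2020), 1757--1776.

\bibitem{GT} B. Green and T. Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. \textbf{167} (2008), 481--547.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.

\bibitem{HKM} B. Host, B. Kra and A. Maass, \emph{Nilsequences and a structure theorem for topological dynamical systems}, Adv. Math. \textbf{224} (2010), 103--129.

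\bibitem{SY} S. Shao and X. Ye, \emph{Regionally proximal relation of order $d$ is an equivalence one for minimal systems and a combinatorial consequence}, Adv. Math. \textbf{231} (2012), 1786--1817.

\bibitem{dV} J. de Vries, \emph{Elements of topological dynamics}, Kluwer, Dordrecht, 1993.

\bibitem{WXY} Q. Wu, H. Xu and X. Ye, \emph{On structure theorems and non-saturated examples}, arXiv:2201.00152.

\bibitem{YY} X. Ye and J. Yu, \emph{A refined saturation theorem for polynomials and applications}, arXiv:2405.11251.

\end{thebibliography}

\end{document}
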